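\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Z}{\mathbb{Z}}

\title{Morphisms to wreath products: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\varphi : G \to A \wr B$ be a morphism with $G$ finitely presented. A theorem of Genevois and Tessera states that, when the image of $\varphi$ is large enough, its kernel contains a non-abelian free group and $\varphi$ factors through an acylindrically hyperbolic group acting with unbounded orbits on a finite-dimensional CAT(0) cube complex. We give a short proof, which uses nothing about graph products beyond their presentations. The original statement also asserts that the hyperplane-stabilisers virtually embed in finite powers of $A$, so that the quotient is multi-ended when $A$ is finite. We show that this clause is false, and we prove it with the stabilisers replaced by their images in $A \wr B$.
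\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
A finitely presented group that maps onto a wreath product tends to be much bigger than the wreath product itself. Baumslag noticed this for lamplighter groups, whose finitely presented covers virtually surject onto a free group of rank two \cite[Theorem~IV.7]{Baumslag}. Cornulier and Kar \cite{CK} extended his observation by lifting the quotient map to a semidirect product of the form $(\text{graph product}) \rtimes B$. Genevois and Tessera \cite[Theorem~1.1]{GT} then treated arbitrary morphisms to $A \wr B = \bigoplus_B A \rtimes B$, by means of the quasi-median geometry of graph products.

\medskip \noindent
This note gives a simpler proof of their theorem. One clause of that theorem is false as stated, so the version below differs from the original at one place, which we discuss right after the statement.

\begin{thm}\label{thm:Main}
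Let $A,B$ be two groups, $G$ a finitely presented group, and $\varphi : G \to A \wr B$ a morphism whose image has infinite projection on $B$. There exist a quotient $\overline{G}$ of $G$, through which $\varphi$ induces a morphism $\overline{\varphi} : \overline{G} \to A \wr B$, and an integer $n \geq 1$ with the following properties.
\begin{itemize}
	\item[(i)] If $\varphi(G) \cap \bigoplus_B A \neq \{1\}$, then $\ker(\varphi)$ contains a non-abelian free subgroup and $\overline{G}$ is acylindrically hyperbolic.
	\item[(ii)] If $\varphi(G)$ lies in no conjugate of $B$, then $\overline{G}$ acts with unbounded orbits on a CAT(0) cube complex of dimension at most $n$. Each hyperplane-stabiliser embeds in a graph product of $n$ copies of $A$, and its image under $\overline{\varphi}$ embeds in $A^n$. Moreover, $\overline{G}$ semisplits over a subgroup of a hyperplane-stabiliser.
\end{itemize}
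\end{thm}

\noindent
Here, a finitely generated group $H$ \emph{semisplits} over $L \leq H$ if the Schreier graph of $H/L$ has at least two ends.

\paragraph{The correction.} In the situation of (ii), the statement in \cite{GT} asserts that the hyperplane-stabilisers themselves, and not only their images, virtually embed in finite powers of $A$. It concludes that $\overline{G}$ semisplits over such a subgroup, and that $\overline{G}$ is multi-ended if $A$ is finite. These three assertions can fail for every choice of the quotient and of the cube complex.

\begin{prop}\label{prop:Counter}
Let $G = \langle a,x,y \mid a^2 = [x,y] = [a,xax^{-1}] = 1 \rangle$, and let $\varphi : G \twoheadrightarrow \Z/2\Z \wr \Z^2$ send $a$ to the lamp at the origin and $x,y$ to a basis of $\Z^2$. Every quotient of $G$ through which $\varphi$ factors is one-ended. Hence no such quotient semisplits over a finite subgroup, or acts on a CAT(0) cube complex with unbounded orbits and finite hyperplane-stabilisers.
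\end{prop}

\noindent
All the other assertions of \cite[Theorem~1.1]{GT} are contained in Theorem~\ref{thm:Main}, with the same hypotheses. Furthermore, the three assertions above do hold whenever (i) does not apply.

\begin{prop}\label{prop:Baseless}
In the situation of Theorem~\ref{thm:Main}(ii), assume that $\varphi(G) \cap \bigoplus_B A = \{1\}$. Then the quotient $\varphi(G)$ of $G$ is multi-ended, and it acts on a tree with unbounded orbits and finite edge-stabilisers.
\end{prop}

\noindent
By (i), the extra assumption is automatic when $\varphi$ is injective, which is the case needed in \cite{GT} to study automorphisms. The corollaries of \cite{GT} on finitely presented subgroups, SQ-universality and fixed-point properties only use (i) and the unboundedness of the orbits in (ii). So the correction does not affect these applications.

\paragraph{What is simplified.} Our quotient $\overline{G}$ is the one from \cite{GT}, namely the image of $G$ in $K \rtimes B$ for a suitable graph product $K$. The only earlier proof we know is that of \cite{GT}. It relies on normal forms, on parabolic closures \cite{AM}, on the existence of elements of full support \cite{MO}, on several theorems about quasi-median graphs (skewering, strongly separated hyperplanes, invariant prisms), on a cubical criterion for acylindrical hyperbolicity \cite{Criteria}, and on the structure of normal subgroups of acylindrically hyperbolic groups.

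\medskip \noindent
We need none of these results. A single retraction of $K$ onto $A \ast A \ast A$ provides both the free subgroup and a loxodromic element. Hyperbolicity and weak proper discontinuity both come from one bottleneck lemma, and the unboundedness of the orbits is read directly in $A \wr B$. The proof of Theorem~\ref{thm:Main} imports four general tools: Osin's characterisation of acylindrical hyperbolicity, the cubulation of wallspaces, Kurosh's theorem, and circumcentres in Hilbert spaces. Stallings' theorem is used for the two propositions above.

\paragraph{Earlier work.} The lift to $K \rtimes B$ comes from \cite{Cor06, CK}. Hyperplanes, sectors and the associated walls are those of Genevois \cite{Qm}, and the properties we establish for them are known; our proof of Lemma~\ref{lem:Cocycle} imitates the classical reflection cocycle of a Coxeter group. Our hyperbolic graph is a variant of Kim and Koberda's star metric \cite{KK} and of Hagen's contact graph \cite{Hagen}, and its hyperbolicity is checked through Manning's bottleneck property \cite{Manning}. The closest result is due to Valiunas \cite[Corollary~C]{Val}, who shows that $K$ acts acylindrically on its contact graph. We need the larger group $K \rtimes B$, but only a weaker finiteness property. Deducing such a property from two edges or hyperplanes with finite common stabiliser is an idea found in \cite{MO, Criteria}. Lemma~\ref{lem:Comm} is also known: its first item is due to Brailovsky, Pasechnik and Praeger \cite{BPP}, with the proof of \cite[Theorem~4.E.1]{Cor13}, and its second item is in the spirit of \cite{Sageev}. Finally, the link between ends and subgroups avoiding $\bigoplus_B A$, which underlies Proposition~\ref{prop:Baseless}, goes back to Houghton \cite{Houghton}.

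\section{A few words about truncated wreath products}\label{section:Prelim}

\noindent
Fix a non-trivial group $A$, a group $B$, and a finite subset $S \subset B$ with $1 \in S = S^{-1}$. Two distinct elements $u,v \in B$ are \emph{adjacent} if $v \in uS$. Take a copy $A_u$ of $A$ for each $u \in B$, and form the graph product
$$K = \langle A_u \ (u \in B) \mid [A_u,A_v]=1 \ (u,v \text{ adjacent}) \rangle.$$
Let $W_S = K \rtimes B$, where $b \in B$ sends $A_u$ identically to $A_{bu}$, and let $\pi : W_S \twoheadrightarrow A \wr B$ be the natural map. Applying $\pi$ shows that the $A_u$ embed in $K$ and pairwise intersect trivially. We write the elements of $A \wr B$ as pairs $(f,b)$, where $f : B \to A$ has finite support.

\paragraph{Retractions.} For $\Lambda \subset B$, set $K_\Lambda = \langle A_u, \ u \in \Lambda \rangle \leq K$. Killing the $A_v$ with $v \notin \Lambda$ defines a morphism from $K$ to the graph product indexed by $\Lambda$, which is a left inverse of the obvious morphism in the other direction. So $K_\Lambda$ is this graph product, and we get a retraction $r_\Lambda : K \to K_\Lambda$.

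\begin{fact}\label{fact:Disjoint}
If $\Lambda \cap \Lambda' = \emptyset$, then $xK_\Lambda x^{-1} \cap yK_{\Lambda'}y^{-1} = \{1\}$ for all $x,y \in K$.
\end{fact}

\begin{proof}
The map $r_\Lambda$ is injective on the first subgroup and trivial on the second.
\end{proof}

\paragraph{Hyperplanes.} Let $X$ be the Cayley graph of $K$ with respect to $\bigcup_u A_u \setminus \{1\}$. An edge $(x,xs)$ with $s \in A_u$ has \emph{type} $u$, and its \emph{label} is $s$, seen as an element of $A$. A \emph{hyperplane} $J$ of type $u$ is the set of all the edges of type $u$ inside a given coset $xK_{uS}$. This coset is the \emph{carrier} $N(J)$. Each edge belongs to exactly one hyperplane.

\medskip \noindent
The group $W_S$ acts on $X$ by $kb \cdot x = kbxb^{-1}$, where $k \in K$ and $b \in B$. The element $kb$ preserves labels, multiplies types by $b$, and permutes the hyperplanes. In particular, it can stabilise a hyperplane only if $b=1$. Hence
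\begin{equation}\label{eq:Stab}
\mathrm{stab}(J) = xK_{uS}x^{-1} \quad \text{if $J$ has type $u$ and carrier $xK_{uS}$.}
\end{equation}

\begin{lemma}\label{lem:Cocycle}
Let $J$ be a hyperplane and $\alpha$ a path in $X$ from $x$ to $y$.
\begin{itemize}
	\item[(i)] The ordered product $J(x,y) \in A$ of the labels of the edges of $\alpha$ that belong to $J$ depends only on $J$, $x$ and $y$.
	\item[(ii)] If $\alpha$ is a geodesic, then at most one of its edges belongs to $J$.
\end{itemize}
\end{lemma}

\begin{proof}
By the presentation of $K$, two words representing $x^{-1}y$ are related by the following moves and their inverses: replacing two consecutive letters of the same type by their product (erased if trivial), and swapping two consecutive letters of adjacent types. In the first move, all the edges involved belong to one hyperplane. The second move takes place in a square, whose opposite edges have the same label and the same hyperplane, and at most one of these two hyperplanes is $J$. Neither move changes the product, which proves (i).

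\medskip \noindent
Let $u$ be the type of $J$. If two edges of $\alpha$ belong to $J$, then the word read along $\alpha$ has a subword $smt$, where $s,t \in A_u$ are letters and $m$ represents an element of $K_{uS}$. As $K_{uS}$ normalises $A_u$, we can replace $smt$ by $s'm$, where $s' = s \cdot mtm^{-1} \in A_u$. This shortens $\alpha$, which proves (ii).
\end{proof}

\noindent
Since $J(x,y)J(y,z) = J(x,z)$, the condition $J(x,y)=1$ is an equivalence relation on $K$. Its classes are the \emph{sectors} of $J$, and $J$ \emph{separates} two vertices if they lie in distinct sectors. These notions are $W_S$-equivariant. By Lemma~\ref{lem:Cocycle}, the hyperplanes separating $x$ and $y$ are exactly those containing an edge of a given geodesic from $x$ to $y$. So there are $d_X(x,y)$ of them.

\paragraph{Negative curvature.} An element $w$ of a group $H$ acting on a hyperbolic graph $(Y,d)$ is \emph{WPD} if, for every vertex $x$ and every $\varepsilon \geq 0$, there is an $m \geq 1$ such that only finitely many elements of $H$ move both $x$ and $w^m x$ by at most $\varepsilon$.

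\begin{thm}[{\cite[Theorem~1.2]{Osin}}]\label{thm:Osin}
A group is acylindrically hyperbolic if and only if it is not virtually cyclic and acts on a hyperbolic space with a loxodromic WPD element.
\end{thm}

\noindent
Let $Y$ be the Cayley graph of $K$ with respect to $\bigcup_{u} K_{uS^2} \setminus \{1\}$, and let $d$ be its metric. The action of $W_S$ on $X$ extends to $Y \supset X$, and carriers have diameter at most $1$ in $Y$.

\begin{lemma}\label{lem:Bottleneck}
Assume that $J$ separates $x$ and $y$, and let $p \in N(J)$. Every path in $Y$ from $x$ to $y$ has a vertex $z$ with $d(z,p) \leq 2$. In particular, $d(x,p) \leq d(x,y)+2$.
\end{lemma}

\begin{proof}
Some consecutive vertices $z,z'$ of the path are separated by $J$. They lie in a coset $zK_{uS^2}$, which is connected in $X$ and so contains an edge of $J$. Thus $z$ is at distance at most $1$ from $N(J)$.
\end{proof}

\begin{prop}\label{prop:Hyp}
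The graph $Y$ is hyperbolic. Moreover, if $\varepsilon \in \mathbb{N}$ and if $x,y \in K$ satisfy $d(x,y) \geq 2\varepsilon+8$, then only finitely many elements of $W_S$ move both $x$ and $y$ by at most $\varepsilon$.
\end{prop}

\begin{proof}
Let $x \neq y$ be two vertices, joined by a geodesic $p_0, \ldots, p_m$ in $X$ and by a geodesic $\gamma$ in $Y$. By Lemma~\ref{lem:Bottleneck}, every path in $Y$ from $x$ to $y$ passes within $2$ of every $p_i$. Choose vertices $q_i \in \gamma$ with $d(p_i,q_i) \leq 2$, $q_0=x$ and $q_m=y$. The subsegments $[q_i,q_{i+1}]$ cover $\gamma$ and have length at most $5$. So each vertex of $\gamma$ is within $2$ of some $q_i$, hence within $6$ of any path from $x$ to $y$. Taking for this path the two other sides of a geodesic triangle, we see that $Y$ is hyperbolic.

\medskip \noindent
Now assume that $d(x,y) \geq 2\varepsilon+8$. The path $p_0, \ldots, p_m$ has a subpath $\beta$ along which $d(x,\cdot)$ goes from $\varepsilon+3$ to $\varepsilon+5$ and stays between these two values. The vertices of $\beta$ are at distance at least $\varepsilon+3$ from both $x$ and $y$. Let $u$ be the type of some edge of $\beta$. Since the endpoints of $\beta$ are at distance at least $2$ in $Y$, another edge of $\beta$ has a type $v \notin uS^2$, that is, $uS \cap vS = \emptyset$. Let $J_1,J_2$ be the hyperplanes of these two edges. Both separate $x$ and $y$, and $\mathrm{stab}(J_1) \cap \mathrm{stab}(J_2) = \{1\}$ by \eqref{eq:Stab} and Fact~\ref{fact:Disjoint}.

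\medskip \noindent
Suppose that $g \in W_S$ moves $x$ and $y$ by at most $\varepsilon$. By Lemma~\ref{lem:Bottleneck}, $J_i$ separates neither $x$ from $gx$ nor $y$ from $gy$, so it separates $gx$ from $gy$. Therefore $g^{-1}J_1$ and $g^{-1}J_2$ are among the $m$ hyperplanes separating $x$ and $y$. As this ordered pair determines $g$, there are at most $m^2$ possibilities for $g$.
\end{proof}

\paragraph{Cubulation.} A \emph{wall} in a set is a partition into two non-empty subsets, called its sides. Two walls \emph{cross} if each side of one meets each side of the other.

\begin{thm}[\cite{Sageev, CN, Nica}]\label{thm:Walls}
Let a group act on a set $E$ and preserve a collection of walls. Assume that any two points are separated by finitely many walls, and that every family of pairwise crossing walls has size at most $n$. Then the group acts on a CAT(0) cube complex $C$ of dimension at most $n$, whose hyperplanes correspond equivariantly to the walls. There is an equivariant map from $E$ to the vertices of $C$ under which the number of walls separating two points becomes the combinatorial distance.
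\end{thm}

\begin{prop}\label{prop:Cube}
The group $W_S$ acts on a CAT(0) cube complex $C$ of dimension at most $|S|$ whose hyperplane-stabilisers lie in conjugates of $K_S$. Some vertex $o \in C$ satisfies $d_C(o, kb \cdot o) \geq |\supp(\pi(k))|$ for all $k \in K$ and $b \in B$.
\end{prop}

\begin{proof}
Each sector $\Sigma$ of a hyperplane $J$ of $X$ defines a wall $\{\Sigma, K \setminus \Sigma\}$. The edges joining its two sides all belong to $J$, so the wall determines $J$. By \eqref{eq:Stab}, its stabiliser lies in a conjugate of $K_S$. The number of walls separating $x$ and $y$ lies between $d_X(x,y)$ and $2d_X(x,y)$.

\medskip \noindent
Two walls coming from the same hyperplane do not cross. Next, let $J \neq J'$ be hyperplanes whose types $u,u'$ are not adjacent, possibly with $u=u'$. The carrier $N(J)$ is connected by edges that either belong to $J$ or have a type adjacent to $u$. None of them belongs to $J'$, so $N(J)$ lies in one sector $\Sigma'$ of $J'$. Symmetrically, $N(J')$ lies in one sector $\Sigma$ of $J$. An edge leaving $\Sigma$ belongs to $J$, hence ends in $\Sigma'$, and vice versa. Since $X$ is connected, $\Sigma \cup \Sigma' = K$. A wall from $J$ has a side avoiding $\Sigma$, a wall from $J'$ has a side avoiding $\Sigma'$, and these two sides are disjoint.

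\medskip \noindent
So pairwise crossing walls have pairwise adjacent types, and there are at most $|S|$ of them. Apply Theorem~\ref{thm:Walls}, and let $o$ be the image of $1 \in K$. As $kb \cdot 1 = k$, we get $d_C(o,kb \cdot o) \geq d_X(1,k) \geq |\supp(\pi(k))|$.
\end{proof}

\paragraph{Commensurated subsets.} The next lemma deals with both bounded orbits and semisplittings.

\begin{lemma}\label{lem:Comm}
Let a group $H$ act on a set $\Omega$, and let $M \subset \Omega$ be such that $\ell(h) = |M \triangle hM|$ is finite for every $h \in H$.
\begin{itemize}
	\item[(i)] If $\ell$ is bounded, then $M \triangle Z$ is finite for some $H$-invariant subset $Z$.
	\item[(ii)] If $\ell$ is unbounded and $H$ is finitely generated, then $H$ semisplits over the stabiliser of a point of $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), the orbit of $\mathbf{1}_M$ in the real affine Hilbert space $\mathbf{1}_M + \ell^2(\Omega)$ is bounded. Its circumcentre $\xi$ is $H$-invariant, and we take $Z = \{ \xi > 1/2\}$.

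\medskip \noindent
In case (ii), let $T$ be a finite symmetric generating set of $H$. The set $E = \bigcup_{t \in T} M \triangle tM$ is finite, and $M \cap O$ is invariant for every orbit $O$ missing $E$. So $|(M \triangle hM) \cap O|$ is unbounded for one of the finitely many other orbits $O$. Then $O \cap M$ and $O \setminus M$ are both infinite. In the Schreier graph of $O$, they are joined by finitely many edges, because each such edge has an endpoint in $E$.
\end{proof}

\noindent
For instance, let $\Omega$ be the set of halfspaces of a CAT(0) cube complex $C$, and let $M$ consist of those containing a vertex $o$. Then $\ell(h) = 2d_C(o,ho)$, and we recover:

\begin{fact}\label{fact:Semisplit}
A finitely generated group acting with unbounded orbits on a CAT(0) cube complex semisplits over a subgroup of a hyperplane-stabiliser.
\end{fact}

\section{Proof of the main theorem}\label{section:Proof}

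\noindent
We first record two observations about $A \wr B$. The first one is the only place where finite presentability is used.

\begin{lemma}\label{lem:Lift}
If $G$ is finitely presented, every morphism $\varphi : G \to A \wr B$ can be written as $\pi \circ \psi$ for some finite $S$ and some morphism $\psi : G \to W_S$.
\end{lemma}

\begin{proof}
Lift the images of the generators of $G$ to $(\ast_{u \in B} A_u) \rtimes B$. Each relator of $G$ then evaluates to a finite product of conjugates of commutators $[s,t]$, where $s \in A_u$, $t \in A_v$ and $u \neq v$. Choose $S$ so that the finitely many pairs $u,v$ that occur are adjacent. The relators become trivial in $W_S$.
\end{proof}

\noindent
For the second one, let $A \wr B$ act on $\Omega = B \times A$ by $(f,b) \cdot (u,a) = (bu, f(bu)a)$. The stabiliser of $M = B \times \{1\}$ is $B$, and $(f,b)M$ is the graph of $f$. Hence $|M \triangle (f,b)M| = 2|\supp(f)|$.

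\begin{lemma}\label{lem:Supports}
Let $H \leq A \wr B$ have infinite projection on $B$. If $|\supp(f)|$ is bounded as $(f,b)$ ranges over $H$, then $H$ lies in a conjugate of $B$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:Comm}(i) gives an $H$-invariant set $Z$ with $M \triangle Z$ finite. The set of those $u \in B$ above which $Z$ does not have exactly one point is finite. It is also invariant under left multiplication by the projection of $H$, which is infinite, so it is empty. Thus $Z$ is the graph of a finitely supported map $f$, that is, $Z = fM$. We conclude that $H \leq fBf^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}.]
Both items are vacuous if $A$ is trivial, so assume it is not. Take $S$ and $\psi$ from Lemma~\ref{lem:Lift}. Set $\overline{G} = \psi(G) \leq W_S$, $\overline{\varphi} = \pi|_{\overline{G}}$ and $n = |S|$.

\medskip \noindent
We begin with (i). Fix a non-trivial $f \in \varphi(G) \cap \bigoplus_B A$ and a point $u \in \supp(f)$. Since the projection of $\varphi(G)$ on $B$ is infinite, it contains elements $b_1,b_2,b_3$ for which the finite sets $b_i(\supp(f) \cup uS^2)$ are pairwise disjoint. Set $u_i = b_iu$, and let $f_i$ be the conjugate of $f$ by an element of $\varphi(G)$ projecting to $b_i$. Then:
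\begin{itemize}
	\item the $f_i$ have pairwise disjoint supports $b_i \, \supp(f)$, so they commute;
	\item $f_i(u_i)$ is conjugate to $f(u) \neq 1$, and $f_i(u_j)=1$ for $j \neq i$;
	\item no set $vS^2$ contains two of the $u_i$; in particular, no two of them are adjacent.
\end{itemize}
Choose $g_i \in \overline{G}$ with $\pi(g_i)=f_i$; necessarily $g_i \in K$. Consider the retraction $r = r_{\{u_1,u_2,u_3\}}$ followed by the natural projection:
$$K \overset{r}{\longrightarrow} A_{u_1} \ast A_{u_2} \ast A_{u_3} \longrightarrow A_{u_1} \times A_{u_2} \times A_{u_3}.$$
The composition sends $g_i$ to the element $f_i(u_i)$ of the $i$th factor.

\begin{claim}\label{claim:Free}
The kernel of $\overline{\varphi}$ contains a non-abelian free subgroup.
\end{claim}

\noindent
Let $L = \langle g_1,g_2,g_3 \rangle$. The image of $r(L)$ in the direct product is isomorphic to $\langle f(u) \rangle^3$. It lies in no single factor, and it cannot be generated by two elements. So $r(L)$ is not conjugate into a free factor $A_{u_i}$, and it is neither cyclic nor infinite dihedral. By Kurosh's theorem \cite[\S I.5.5]{Serre}, any such subgroup of a free product contains a free group of rank two. Hence $L$ contains a free group $F$ of rank two. As $\pi(L)$ is abelian, $[F,F]$ lies in $\ker(\overline{\varphi})$, proving the claim.

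\begin{claim}\label{claim:Lox}
The element $w = g_1g_2$ is loxodromic in $Y$.
\end{claim}

\noindent
The element $r(w)$ has two non-trivial coordinates in the direct product, so it is not conjugate into any $A_{u_i}$. Its cyclic reduction therefore has at least two syllables, and $r(w)^m$ has at least $|m|$ syllables. On the other hand, $r$ sends each $K_{vS^2}$ into a single $A_{u_i}$. Hence $d(1,w^m) \geq |m|$ for every $m \in \Z$, proving the claim.

\medskip \noindent
Free subgroups lift along surjections, so Claim~\ref{claim:Free} yields a non-abelian free subgroup in $\ker(\varphi)$. It also shows that $\overline{G}$ is not virtually cyclic. By Claim~\ref{claim:Lox}, $d(x,w^mx) \to \infty$ for every vertex $x$, so Proposition~\ref{prop:Hyp} shows that $w$ is a loxodromic WPD element for the action of $\overline{G}$ on the hyperbolic graph $Y$. Theorem~\ref{thm:Osin} completes the proof of (i).

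\medskip \noindent
For (ii), let $\overline{G}$ act on the cube complex $C$ of Proposition~\ref{prop:Cube}. By Lemma~\ref{lem:Supports}, $|\supp(\pi(k))|$ is unbounded as $kb$ ranges over $\overline{G}$. So the orbits in $C$ are unbounded for the combinatorial metric, and also for the CAT(0) metric since $\dim(C) \leq n$. Each hyperplane-stabiliser lies in a conjugate of $K_S$. This group is a graph product of $n$ copies of $A$, and $\pi(K_S) = \bigoplus_S A \simeq A^n$. The semisplitting is given by Fact~\ref{fact:Semisplit}.
\end{proof}

\section{Ends of the intermediate quotients}\label{section:Ends}

\noindent
It remains to prove the two propositions from the introduction. We use Stallings' theorem \cite{Stallings} in the following form: a finitely generated group is multi-ended if and only if it acts on a tree without inversions, with finite edge-stabilisers and with no global fixed vertex. The orbits of such an action are unbounded.

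\begin{proof}[Proof of Proposition~\ref{prop:Counter}.]
Let $\overline{G}$ be a quotient of $G$ through which $\varphi$ factors, and keep the names $a,x,y$ for the images of the generators. The subgroup $\langle x,y \rangle \leq \overline{G}$ is abelian and surjects onto $\Z^2$, so it is isomorphic to $\Z^2$. In particular, $\overline{G}$ is infinite. Let $\overline{G}$ act on a tree without inversions and with finite edge-stabilisers. We have to find a global fixed vertex.

\medskip \noindent
Being one-ended, $\langle x,y \rangle$ fixes a vertex $v$. Being finite, $\langle a, xax^{-1} \rangle$ fixes a vertex $p$. So $a$ fixes $p$ and $x^{-1}p$, hence the whole segment $[p,x^{-1}p]$. Suppose that this segment avoids $v$. Then the segments $[v,p]$ and $[v,x^{-1}p] = x^{-1}[v,p]$ start with the same edge. This edge is fixed by $x$, which is impossible since $x$ has infinite order. Therefore $a$ fixes $v$, and so does $\overline{G}$.

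\medskip \noindent
Thus $\overline{G}$ is one-ended. Its Schreier graphs with respect to finite subgroups are quasi-isometric to its Cayley graph, so it semisplits over no finite subgroup. The last assertion follows from Fact~\ref{fact:Semisplit}.
\end{proof}

\noindent
This example also locates the faulty step in \cite{GT}, which is the assertion that hyperplane-stabilisers in the truncated wreath product virtually embed in finite powers of $A$. By \eqref{eq:Stab}, these stabilisers are the conjugates of $K_S$, and the factors of $K_S$ need not pairwise commute. In Proposition~\ref{prop:Counter}, we have $G = W_S$ for $S = \{1,x,x^{-1}\}$, and $K_S \simeq \Z/2\Z \times (\Z/2\Z \ast \Z/2\Z)$ is infinite.

\begin{proof}[Proof of Proposition~\ref{prop:Baseless}.]
Consider the action on $\Omega = B \times A$ and the subset $M$ from Section~\ref{section:Proof}. An element of $A \wr B$ fixing a point of $\Omega$ belongs to $\bigoplus_B A$, so $\varphi(G)$ acts freely. By Lemma~\ref{lem:Supports}, the function $h \mapsto |M \triangle hM|$ is unbounded on $\varphi(G)$. By Lemma~\ref{lem:Comm}(ii), $\varphi(G)$ semisplits over the trivial subgroup, which means that it is multi-ended. Stallings' theorem provides the tree.
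\end{proof}

\addcontentsline{toc}{section}{References}

{\footnotesize
\begin{thebibliography}{BPP95}

\bibitem[AM15]{AM} Y.~Antol\'in and A.~Minasyan. Tits alternatives for graph products. \emph{J. Reine Angew. Math.}, 704:55--83, 2015.

\bibitem[Bau93]{Baumslag} G.~Baumslag. \emph{Topics in combinatorial group theory}. Birkh\"auser, 1993.

\bibitem[BPP95]{BPP} L.~Brailovsky, D.~Pasechnik, and C.~Praeger. Subsets close to invariant subsets for group actions. \emph{Proc. Amer. Math. Soc.}, 123:2283--2295, 1995.

\bibitem[CK11]{CK} Y.~Cornulier and A.~Kar. On property (FA) for wreath products. \emph{J. Group Theory}, 14:165--174, 2011.

\bibitem[CN05]{CN} I.~Chatterji and G.~Niblo. From wall spaces to CAT(0) cube complexes. \emph{Internat. J. Algebra Comput.}, 15:875--885, 2005.

\bibitem[Cor06]{Cor06} Y.~Cornulier. Finitely presented wreath products and double coset decompositions. \emph{Geom. Dedicata}, 122:89--108, 2006.

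\bibitem[Cor13]{Cor13} Y.~Cornulier. Group actions with commensurated subsets, wallings and cubings. arXiv:1302.5982, 2013.

\bibitem[Gen17]{Qm} A.~Genevois. Cubical-like geometry of quasi-median graphs and applications to geometric group theory. PhD thesis, arXiv:1712.01618, 2017.

\bibitem[Gen19]{Criteria} A.~Genevois. Acylindrical hyperbolicity from actions on CAT(0) cube complexes: a few criteria. \emph{New York J. Math.}, 25, 2019.

\bibitem[GT21]{GT} A.~Genevois and R.~Tessera. A note on morphisms to wreath products. arXiv:2110.09822, 2021.

\bibitem[Hag14]{Hagen} M.~Hagen. Weak hyperbolicity of cube complexes and quasi-arboreal groups. \emph{J. Topol.}, 7:385--418, 2014.

\bibitem[Hou73]{Houghton} C.~H. Houghton. Ends of groups and baseless subgroups of wreath products. \emph{Compositio Math.}, 27:205--211, 1973.

\bibitem[KK14]{KK} S.-H. Kim and T.~Koberda. The geometry of the curve graph of a right-angled Artin group. \emph{Internat. J. Algebra Comput.}, 24:121--169, 2014.

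\bibitem[Man05]{Manning} J.~Manning. Geometry of pseudocharacters. \emph{Geom. Topol.}, 9:1147--1185, 2005.

\bibitem[MO15]{MO} A.~Minasyan and D.~Osin. Acylindrical hyperbolicity of groups acting on trees. \emph{Math. Ann.}, 362:1055--1105, 2015.

\bibitem[Nic04]{Nica} B.~Nica. Cubulating spaces with walls. \emph{Algebr. Geom. Topol.}, 4:297--309, 2004.

\bibitem[Osi16]{Osin} D.~Osin. Acylindrically hyperbolic groups. \emph{Trans. Amer. Math. Soc.}, 368:851--888, 2016.

\bibitem[Sag95]{Sageev} M.~Sageev. Ends of group pairs and non-positively curved cube complexes. \emph{Proc. London Math. Soc.}, 71:585--617, 1995.

\bibitem[Ser80]{Serre} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem[Sta71]{Stallings} J.~Stallings. \emph{Group theory and three-dimensional manifolds}. Yale University Press, 1971.

\bibitem[Val18]{Val} M.~Valiunas. Acylindrical hyperbolicity of groups acting on quasi-median graphs and equations in graph products. arXiv:1811.02975, 2018.

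\end{thebibliography}
}

\end{document}
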